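\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Murasugi's congruence for almost classical knots]{A short proof of Murasugi's congruence\\ for almost classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden, Nicas and White extended Murasugi's conditions on the Alexander polynomial of a periodic knot to almost classical virtual knots. We give a short proof of their theorem using only elementary linear algebra. If $B$ is the Burau matrix of a virtual braid whose closure is Alexander numbered, then the adjugate of $I-B$ is the Alexander polynomial times a rank one matrix read off from the numbering. The congruence is the $p^r$-th power of this identity, taken modulo $p$. We also deduce a version for periodic diagrams that are not braided, which contains Murasugi's original theorem.
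\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $S^3$ has \emph{period} $q>1$ if it is carried to itself by a rotation of order $q$ about an axis that it does not meet. Its image $K_*$ in the orbit space is the \emph{quotient knot}. Murasugi found that the Alexander polynomials of these two knots are closely related. In the statement, and throughout the paper, $\doteq$ denotes equality up to a factor $\pm t^j$.

\begin{theorem}[Murasugi, \cite{Murasugi}]\label{classical}
Suppose that $K$ has period $q=p^r$, where $p$ is prime, and let $\ell$ be the absolute value of its linking number with the axis. Then $\Delta_{K_*}$ divides $\Delta_K$ in $\ZZ[t^{\pm1}]$, and
\[
\Delta_K(t)\doteq \Delta_{K_*}(t)^q\,(1+t+\cdots+t^{\ell-1})^{q-1} \mod p.
\]
\end{theorem}

Other proofs, and extensions to twisted polynomials, can be found in \cite{Hillman, DL, HLN, Elliot}. Our subject is the extension to the virtual knots of Kauffman \cite{Kauffman}, for which two definitions are needed. All diagrams are oriented.

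\begin{definition}
A virtual knot diagram $K\subset\mathbb{C}\smallsetminus\{0\}$ is \emph{$q$-periodic} if it is preserved by the rotation $\rho(z)=e^{2\pi i/q}z$. Its \emph{quotient} $K_*$ is its image under $z\mapsto z^q$.
\end{definition}

\begin{definition}
The \emph{short arcs} of a diagram are the pieces obtained by cutting both strands at every classical crossing. An \emph{Alexander numbering} assigns an integer to each short arc, subject to the following rule. When a classical crossing is viewed with both strands pointing down, the two arcs on the left have the same number $n$ and the two arcs on the right have the number $n+1$ (see Figure~\ref{crossings}). A diagram with such a numbering is \emph{almost classical}, a notion due to Silver and Williams \cite{SW}.
\end{definition}

Placing $q$ copies of a virtual braid $\beta$ end to end around the origin produces a $q$-periodic diagram $\widehat{\beta^q}$, whose quotient is the closure $\widehat\beta$. Up to detour moves, every periodic diagram has this form (see Proposition~\ref{braiding}). The purpose of this paper is to give a short proof of the main theorem of \cite{BNW}, which appears there as Theorems 1.7 and 5.1.

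\begin{theorem}[Boden--Nicas--White]\label{main}
Let $q=p^r$ be a prime power, and let $\beta$ be a virtual braid on $k$ strands such that $K=\widehat{\beta^q}$ is an almost classical knot diagram. Let $\lambda_1,\ldots,\lambda_k$ be the Alexander numbers along the top of $\beta$, and put $f(t)=\sum_{i=1}^k t^{\lambda_i}$. Then the quotient $K_*=\widehat\beta$ is almost classical, and
\begin{enumerate}
\item $\Delta_{K_*}(t)$ divides $\Delta_K(t)$ in $\ZZ[t^{\pm1}]$,
\item $\Delta_K(t)\doteq\Delta_{K_*}(t)^q\,f(t)^{q-1} \mod p$.
\end{enumerate}
\end{theorem}

The idea can be stated in a few lines. The Burau matrix $B$ of $\beta$ fixes the column $v=(1,\ldots,1)^T$ and the row $w=(t^{\lambda_1},\ldots,t^{\lambda_k})$. This forces the adjugates of $I-B$ and $I-B^q$ to be multiples of the matrix $vw$, and the multipliers are $\Delta_{K_*}$ and $\Delta_K$. Since $wv=f$, we have, modulo $p$,
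\[
\Delta_K\,vw=\adj(I-B^q)=\bigl(\adj(I-B)\bigr)^q=(\Delta_{K_*}\,vw)^q=\Delta_{K_*}^q\,f^{q-1}\,vw .
\]

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{BNW}. It writes the Wirtinger Jacobian of $K$ as a block circulant matrix, triangularizes it modulo $p$ by means of a matrix of binomial coefficients, isolates a correction factor by row and column operations, and identifies that factor with $f$ using a second presentation of the knot group. None of these steps is needed here. Nor do we use covering space homology, the polynomial of the link formed with the axis, or the nonvanishing of any polynomial modulo $p$.

Several of our ingredients come from earlier work, and the closest is \cite[\S3.4]{BNW}. There the Burau matrix and the identity $I-B^q=(I-B)^q$ modulo $p$ are already used to compare the elementary ideals of $K$ and $K_*$, and our proof of part (1) is in essence the one given there. That comparison does not determine the factor $f^{q-1}$. What we add is the observation that this factor appears by itself if the minors are kept together as a matrix, instead of being replaced by the ideal they generate.

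The use of an Alexander numbering to obtain a relation among the rows of an Alexander matrix is due to Nakamura, Nakanishi, Satoh and Tomiyama \cite{NNST}, and $wB=w$ is the braid form of their relation. The computation of the Alexander polynomial from a braid goes back to Burau \cite{Burau}, whose determinant formula readily gives the congruence when $\beta$ is a classical braid. For a version with minors of the unreduced matrix see \cite[Theorem 2]{Kashaev}, and for virtual and almost classical braids see \cite[Theorem 4.4]{BDGGHN} and \cite[\S6.1]{CP}. We prove directly the forms of these facts that we use.

Sections~\ref{prelim}--\ref{murasugi} contain the proof of Theorem~\ref{main}. Section~\ref{general}, on which that proof does not depend, treats periodic diagrams that are not braided and recovers Theorem~\ref{classical}.

\section{Preliminaries}\label{prelim}

In this section we fix our conventions, which agree with those of \cite{BNW}, and prove two lemmas. We write $\Lambda=\ZZ[t^{\pm1}]$.

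\subsection{The Alexander polynomial}
Let $K$ be a virtual knot or link diagram. At a classical crossing of sign $\ep$, let $a,a'$ be the incoming and outgoing short arcs of the understrand, and $b,b'$ those of the overstrand. The group of $K$ is generated by the short arcs, with the Wirtinger relations $b'=b$ and $a'=b^{-\ep}ab^{\ep}$. Its Fox Jacobian, with every generator sent to $t$, presents the $\Lambda$-module $M_K$ generated by the short arcs with the relations
\begin{equation}\label{relations}
b'=b,\qquad a'=t^{-\ep}a+(1-t^{-\ep})\,b .
\end{equation}
Given any presentation matrix of $M_K$ on $n$ generators, the \emph{Alexander polynomial} $\Delta_K$ is the greatest common divisor of its $(n-1)\times(n-1)$ minors. As usual, the ideal generated by these minors depends only on the module \cite[Chapter 6]{Lickorish}, so $\Delta_K$ is well defined up to $\doteq$.

\subsection{Alexander numberings of periodic diagrams}

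\begin{lemma}\label{descend}
Every Alexander numbering $\lambda$ of a $q$-periodic knot diagram $K$ is invariant under $\rho$, and so descends to an Alexander numbering of $K_*$.
\end{lemma}

\begin{proof}
As a strand passes through a classical crossing, its number changes by $\pm1$, with a sign determined by the diagram. Since $K$ has one component, any two numberings differ by a constant. Thus $\lambda\circ\rho=\lambda+c$ for some $c\in\ZZ$, and $\rho^q=1$ gives $qc=0$.
\end{proof}

\subsection{Virtual braids and the Burau matrix}
We regard a virtual braid on $k$ strands as a word $\beta=g_1\cdots g_m$ in the crossings $\sigma_i^{\pm1}$ and $\tau_i$ of Figure~\ref{crossings}, read from top to bottom.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,every node/.style={font=\small}]
\begin{scope}
\draw[thick,->] (1,1)--(0,0);
\draw[white,line width=7pt] (0.3,0.7)--(0.7,0.3);
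\draw[thick,->] (0,1)--(1,0);
\node[left] at (0,1) {$n$}; \node[right] at (1,1) {$n+1$};
\node[left] at (0,0) {$n$}; \node[right] at (1,0) {$n+1$};
\node at (0.5,-0.6) {$\sigma_i\ \ (\ep=-1)$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\draw[thick,->] (0,1)--(1,0);
\draw[white,line width=7pt] (0.7,0.7)--(0.3,0.3);
\draw[thick,->] (1,1)--(0,0);
\node[left] at (0,1) {$n$}; \node[right] at (1,1) {$n+1$};
\node[left] at (0,0) {$n$}; \node[right] at (1,0) {$n+1$};
\node at (0.5,-0.6) {$\sigma_i^{-1}\ \ (\ep=+1)$};
\end{scope}
\begin{scope}[xshift=7.4cm]
\draw[thick,->] (0,1)--(1,0);
\draw[thick,->] (1,1)--(0,0);
\draw (0.5,0.5) circle (0.14);
\node[left] at (0,1) {$n$}; \node[right] at (1,1) {$n'$};
\node[left] at (0,0) {$n'$}; \node[right] at (1,0) {$n$};
\node at (0.5,-0.6) {$\tau_i$};
\end{scope}
\end{tikzpicture}
\caption{Crossings of the strands in positions $i$ and $i+1$, with their Alexander numbers.}\label{crossings}
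\end{figure}

To each letter $g$ associate the $k\times k$ matrix $B(g)$ that agrees with the identity except for the following block in rows and columns $i$ and $i+1$:
\begin{equation}\label{blocks}
\sigma_i\colon \begin{bmatrix}1-t&t\\1&0\end{bmatrix},\qquad
\sigma_i^{-1}\colon \begin{bmatrix}0&1\\t^{-1}&1-t^{-1}\end{bmatrix},\qquad
\tau_i\colon \begin{bmatrix}0&1\\1&0\end{bmatrix}.
\end{equation}
The \emph{Burau matrix} of $\beta$ is $B=B(g_m)\cdots B(g_1)$. In particular, the Burau matrix of $\beta^q$ is $B^q$.

\begin{lemma}\label{burau}
Let $\beta$ be a virtual braid with Burau matrix $B$.
\begin{enumerate}
\item[(i)] The matrix $I-B$ presents $M_{\widehat\beta}$.
\item[(ii)] The column $v=(1,\ldots,1)^T$ satisfies $Bv=v$.
\item[(iii)] If $\widehat\beta$ has an Alexander numbering, with numbers $\lambda_1,\ldots,\lambda_k$ along the top of $\beta$, then the row $w=(t^{\lambda_1},\ldots,t^{\lambda_k})$ satisfies $wB=w$.
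\end{enumerate}
\end{lemma}

\begin{proof}
Let level $0$ be the top of $\beta$, and let level $j$ lie just below $g_j$.

(i) Take a column $x_j$ of $k$ generators for the strands at each level $j$. By \eqref{relations}, the module $M_{\widehat\beta}$ is defined by the relations $x_j=B(g_j)x_{j-1}$ for $1\le j\le m$, together with $x_m=x_0$. Eliminating $x_1,\ldots,x_m$ leaves $(I-B)x_0=0$.

(ii) Every row of every block in \eqref{blocks} has sum $1$.

(iii) Form the row $w_j$ from the numbers at level $j$, so that $w_0=w_m=w$. At a classical crossing, the two relevant entries are $t^n(1,t)$ both above and below, and $(1,t)$ is fixed under right multiplication by each of the first two blocks. At a virtual crossing, the two entries are exchanged. Hence $w_jB(g_j)=w_{j-1}$ for all $j$, and so $w_mB=w_0$.
\end{proof}

\section{The adjugate of the Alexander matrix}\label{adjugate}

The \emph{adjugate} $\adj(X)$ of a square matrix $X$ is the transpose of its matrix of cofactors, and equals $1$ if $X$ is $1\times1$. Over any commutative ring,
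\begin{equation}\label{adjrules}
X\adj(X)=\adj(X)X=\det(X)I,\qquad \adj(XY)=\adj(Y)\adj(X).
\end{equation}
The first formula is Cramer's rule. It implies the second for invertible complex matrices, and hence as an identity between integer polynomials in the entries of $X$ and $Y$.

\begin{proposition}\label{key}
Suppose that $\widehat\beta$ has an Alexander numbering, and let $B,v,w$ be as in Lemma~\ref{burau}. Then
\[
\adj(I-B)=d\,vw\qquad\text{for some $d\in\Lambda$ with $d\doteq\Delta_{\widehat\beta}$.}
\]
\end{proposition}

\begin{proof}
Put $A=I-B$ and $C=\adj(A)$. By Lemma~\ref{burau}(i), $\Delta_{\widehat\beta}$ is the greatest common divisor of the entries of $C$. If $C=0$, take $d=0$.

Otherwise $A$ has rank at least $k-1$ over $\QQ(t)$. Since $Av=0$ and $wA=0$, the rank is $k-1$, and the right and left kernels of $A$ are spanned by $v$ and $w$. From $AC=0$ we see that each column of $C$ is a multiple of $v$, so all the rows of $C$ are equal. From $CA=0$ we see that this common row is $dw$ for some $d\in\QQ(t)$. Thus $C=d\,vw$. The entries $d\,t^{\lambda_j}$ of $C$ lie in $\Lambda$, so $d$ lies in $\Lambda$ and is their greatest common divisor.
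\end{proof}

\section{Murasugi's congruence for almost classical knots}\label{murasugi}

We now prove the theorem stated in the Introduction and illustrate it with an example.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{descend}, the numbering of $K=\widehat{\beta^q}$ descends to $K_*=\widehat\beta$. So $K_*$ is almost classical, and Proposition~\ref{key} applies to $\beta$ and to $\beta^q$ with the same $v$ and $w$. It gives
\[
\adj(I-B)=d_*\,vw,\qquad \adj(I-B^q)=d\,vw,
\]
where $d_*\doteq\Delta_{K_*}$ and $d\doteq\Delta_K$. Note that every entry of $vw$ is a power of $t$, and that $wv=f$.

(1) We have $I-B^q=(I-B)S$ with $S=I+B+\cdots+B^{q-1}$. By \eqref{adjrules},
\[
d\,vw=d_*\adj(S)\,vw .
\]
Comparing any one entry shows that $d_*$ divides $d$ in $\Lambda$.

(2) Reduce all coefficients modulo $p$. Since $q$ is a power of $p$, the binomial theorem gives $I-B^q=(I-B)^q$. By \eqref{adjrules},
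\[
d\,vw=\bigl(\adj(I-B)\bigr)^q=d_*^q\,(vw)^q=d_*^q\,v\,(wv)^{q-1}w=d_*^q\,f^{q-1}\,vw \mod p.
\]
Comparing any one entry shows that $d=d_*^q\,f^{q-1}$ modulo $p$.
\end{proof}

\begin{remark}
The proof of (1) works for every $q\geq 1$. The assumption that $K$ has one component enters only through Lemma~\ref{descend}. Thus (1) and (2) also hold for links, provided the numbering is lifted from $\widehat\beta$.
\end{remark}

\begin{example}
The closure of the $3$-strand braid $\beta=\sigma_2\tau_1$ has an Alexander numbering with $(\lambda_1,\lambda_2,\lambda_3)=(0,0,1)$, so $f=t+2$. Here
\[
B=\begin{bmatrix}0&1-t&t\\1&0&0\\0&1&0\end{bmatrix},\qquad
\adj(I-B)=\begin{bmatrix}1&1&t\\1&1&t\\1&1&t\end{bmatrix}=vw,
\]
and $\Delta_{\widehat\beta}\doteq1$. For $K=\widehat{\beta^5}$, deleting the first row and column of $I-B^5$ gives
\[
\Delta_K\doteq\det\begin{bmatrix}1-2t(1-t)&-t^2\\-(1-t)^2&1-t(1-t)\end{bmatrix}=t^4-2t^3+4t^2-3t+1,
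\]
which is $(t+2)^4$ modulo $5$.
\end{example}

\section{General periodic diagrams}\label{general}

In this section we remove the assumption that the diagram is braided. Recall that the Gauss diagram records the signed classical crossings and the way in which the short arcs join their ends. Diagrams with the same Gauss diagram are related by detour moves \cite{Kauffman, GPV}, and they plainly have the same module $M_K$ and the same Alexander numberings.

Let $K$ be a $q$-periodic knot diagram. Choose a ray $R$ from the origin that is transverse to $K_*$ and misses its crossings. For a short arc $a$ of $K_*$, let $n(a)$ be its algebraic intersection number with $R$, counterclockwise passages being positive. (If there are no classical crossings, all of $K_*$ counts as one short arc.)

The next statement is the periodic braiding theorem of \cite[\S3.3]{BNW}, with a record of these numbers added. The construction is theirs, carried out in the quotient, and it rests on the braiding process of Kamada \cite{Kamada}.

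\begin{proposition}\label{braiding}
There is a virtual braid $\beta$ such that $\widehat\beta$ and $\widehat{\beta^q}$ have the same Gauss diagrams as $K_*$ and $K$, respectively, and such that each short arc $a$ passes through the top of $\beta$ a number of times congruent to $n(a)$ modulo $q$.
\end{proposition}

\begin{proof}
The preimage of $R$ under $z\mapsto z^q$ cuts the plane into sectors, which we index counterclockwise by $j\in\ZZ/q$. Each classical crossing $c$ of $K_*$ has one lift $c_j$ in each sector. If $a$ runs from $c$ to $c'$, its lifts run from $c_j$ to $c'_{j+n(a)}$. Hence the Gauss diagram of $K$ is determined by that of $K_*$ and the residues of the $n(a)$ modulo $q$.

Choose positive integers $m(a)$ congruent to $n(a)$ modulo $q$. Redraw the classical crossings of $K_*$ along the ray opposite to $R$, with their strands pointing counterclockwise. Join their ends as in $K_*$, drawing each short arc $a$ so that it always travels counterclockwise and meets $R$ exactly $m(a)$ times. Do this in general position, and make every new crossing virtual. The result is a closed braid $\widehat\beta$, with the top of $\beta$ on $R$, and it has the Gauss diagram and the residues of $K_*$. So its preimage $\widehat{\beta^q}$ has the Gauss diagram of $K$.
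\end{proof}

\begin{corollary}\label{anydiagram}
Let $q=p^r$, and let $K$ be any $q$-periodic knot diagram with an Alexander numbering $\lambda$. Then conclusions {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold with
\[
f(t)=\sum_a n(a)\,t^{\lambda(a)},
\]
where $a$ ranges over the short arcs of $K_*$.
\end{corollary}

\begin{proof}
By Lemma~\ref{descend}, $\lambda$ descends to $K_*$, and so it numbers the diagrams $\widehat\beta$ and $\widehat{\beta^q}$ of Proposition~\ref{braiding}. For this braid, $\sum_i t^{\lambda_i}$ is congruent to the stated sum modulo $q$, and hence modulo $p$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
After a small equivariant perturbation, projection along the axis gives a $q$-periodic diagram $K$ without virtual crossings, and $K_*$ is a diagram of the quotient knot. Give each short arc of $K_*$ the winding number of $K_*$ about the region on its right. This is an Alexander numbering, and it lifts to $K$.

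Travel along $R$ from infinity to the origin. The winding number starts at $0$ and ends at $\pm\ell$. A step from $j$ to $j+1$ contributes $t^j$ to the sum in Corollary~\ref{anydiagram}, and a step from $j+1$ to $j$ contributes $-t^j$. The sum therefore telescopes to
\[
f(t)=\frac{t^{\pm\ell}-1}{t-1}\doteq1+t+\cdots+t^{\ell-1}.\qedhere
\]
\end{proof}

\begin{remark}
A virtual knot may be given by one diagram $D$ that is $q$-periodic and another diagram $D'$ that is almost classical. It is shown in \cite[\S3.2]{BNW} that a single diagram then has both properties, so that Corollary~\ref{anydiagram} applies. For completeness we recall that argument.

In the notation of \eqref{relations}, the short arcs of any knot diagram can be labelled by integers, uniquely up to a constant, so that $\lambda(a')=\lambda(a)+\ep$ and $\lambda(b')=\lambda(b)-\ep$. Up to sign, the \emph{index} of a crossing is $\lambda(b)-\lambda(a')$, and a diagram is almost classical exactly when all its indices vanish. Let $P$ be the operation that makes every crossing of nonzero index virtual. Manturov's projection theorem states that $P$ takes equivalent diagrams to equivalent diagrams \cite{Manturov, Nikonov}. Hence each $P^j(D)$ is equivalent to $P^j(D')=D'$. Each $P^j(D)$ is also $q$-periodic, because $\rho$ preserves indices. As there are only finitely many crossings, $P^j(D)$ is fixed by $P$ for large $j$, and it is then almost classical.
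\end{remark}

\end{document}
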